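\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\cS{{\cal S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\def\mybox{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large \bf The rotation invariants of the Hofstadter butterfly\\[1mm]
and the discrete Fourier transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent
Short title: Rotation invariants of the Hofstadter butterfly

\begin{abstract}
We determine the trace of the lattice rotations on the Fermi projection of the square lattice
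Hofstadter model, for every real flux and every open gap.
For a gap with Chern number $C>0$ the fourfold traces are sums of $C$ explicit terms.
This proves the formula for the discrete shift that Zhang, Manjunath, Nambiar and Barkeshli
proposed from numerical data, both for its definition as an angular momentum and
for its definition as a disclination charge.
It also gives the partial rotation invariant $\Theta^-$ throughout the butterfly.
The main step is a rule for the eigenvalue of the discrete Fourier transform on each
eigenvector of the Harper matrix. The rule follows from a positivity argument and requires no
knowledge of the spectrum.
\end{abstract}

\section{Introduction}

An electron on the square lattice, in a magnetic field with flux $2\pi\theta$ per plaquette, has the
spectrum known as the Hofstadter butterfly~\cite{Hofstadter}.
Each gap carries two integers $C$ and $\kappa$, such that the number of states per site below the gap is
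$\nu=\kappa+C\theta$. The Chern number $C$ is the Hall conductance~\cite{TKNN,Streda}.
Once the rotational symmetry of the lattice is taken into account, these two integers no longer
determine the phase. Further invariants were introduced and computed numerically
in~\cite{ZMNB1,ZMNB2,ZMKB}; see~\cite{Review} for a recent review.

The first of these is the discrete shift $\cS$, an integer or half-integer modulo~4.
In~\cite{ZMNB1} it is extracted in two ways:
\begin{itemize}
\item a $\pi/2$ disclination centred at a vertex binds the charge $\cS/4$, modulo~1;
\item on a torus with $m$ flux quanta, the ground state has angular momentum
$\cS m+Cm^2/2+K$ modulo~4, with $K$ independent of $m$.
\end{itemize}
The two methods were seen to agree. From the observed jumps of $\cS$, the following formula was
proposed for $C>0$ and $0<\theta<1$:
\begin{equation}
\cS\equiv\frac{C^2}{2}-(C+1)\fl{C\theta}
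+2\sum_{\substack{0<p/q<\theta\\ q\ \text{odd}}}\left\lfloor\frac{C+q}{2q}\right\rfloor \pmod 4,
\label{conj}
\end{equation}
where the sum is over reduced fractions.
It was checked numerically for all gaps with $|C|\leq 12$ and for some with $|C|=45$.
Empirical formulas for a plaquette centred shift and for a polarization followed in~\cite{ZMNB2}.
In~\cite{ZMKB}, invariants $\Theta^+$ and $\Theta^-$ were defined by means of partial rotations.
The data for $\Theta^+$ could be fitted, but for $\Theta^-$ no formula was found beyond the Landau
levels at small flux.

There is a developed theory relating invariants of this kind to the rotation eigenvalues of the
occupied states~\cite{Li,MCB,Velury}, also in a magnetic field~\cite{Herzog,FangCano}.
It takes those eigenvalues as input.
At flux $p/q$ they are attached to the eigenvectors of a $q\times q$ matrix whose spectrum is not
known in closed form, and one has to know in which order they occur.
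To our knowledge this order has not been determined for general $p/q$, and~\eqref{conj} has remained
unproved.

In this paper we prove~\eqref{conj}, and we compute the invariants behind it without any reduction
modulo~4. These are the traces of the rotations on the Fermi projection, which we call its rotation
characters. If $T$ and $u$ are the traces of a quarter turn and of a half turn about a vertex or a
plaquette centre, we show that
\[
\cS\equiv 2\re T-u,\qquad \Theta^-\equiv\re T-\im T-\frac u2 \pmod 4,\qquad
\Theta^+\equiv-\im T\pmod 2,
\]
and we give $T$ and $u$ explicitly in terms of $\fl{\theta},\fl{2\theta},\ldots,\fl{C\theta}$.
The flux may be rational or irrational; the only assumption is that the gap is open.
The method is to view the quarter turn as a discrete Fourier transform and to split the space by
parity. In each half, the Fourier transform exchanges a tridiagonal matrix with a diagonal one.
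The required eigenvalues then reduce to signs of Vandermonde determinants.

Section~2 introduces the model and the rotation characters.
Section~3 deals with the Harper matrix and the discrete Fourier transform, and settles the half turns.
The main theorem, on quarter turns, is stated in section~4, where~\eqref{conj} is derived from it.
In section~5 the characters are identified with the quantities measured in~\cite{ZMNB1,ZMNB2,ZMKB}.
The arithmetic proof of the main theorem is postponed to section~6, and section~7 is a summary.

\section{The Hofstadter model and its rotation characters}

As in~\cite{ZMNB2,ZMKB}, the letters $\beta$, $\alpha$ and $\gamma$ refer to a vertex, a plaquette
centre and an edge centre. We put the centre of rotation $o\in\{\beta,\alpha\}$ at the origin, so the
sites form the set $\Lambda_\beta=\Z^2$ or $\Lambda_\alpha=(\Z+\frac12)^2$.
Write $x\wedge y=x_1y_2-x_2y_1$ and $\rho(x_1,x_2)=(-x_2,x_1)$.
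On $\ell^2(\Lambda_o)$ define, for $n\in\Z^2$,
\begin{equation}
W(n)\,\delta_x=e^{i\pi\theta\, n\wedge x}\,\delta_{x+n},\qquad
H=-\sum_{|n|=1}W(n),\qquad R\,\delta_x=\delta_{\rho x}.
\label{model}
\end{equation}
This is the Hofstadter Hamiltonian in the symmetric gauge, and $R$ commutes with it.
An eigenvalue $(-i)^l$ of $R$ will be called angular momentum $l$.
This fixes the sense of rotation relative to the field, in such a way that the lowest Landau level
has the customary shift $\frac12$.

The operators $W(n)$ satisfy
\begin{equation}
W(n)W(n')=e^{i\pi\theta\, n\wedge n'}\,W(n+n').
\label{weyl}
\end{equation}
For either choice of $o$ they generate the rotation algebra, the universal $C^*$-algebra of unitaries
with these relations. A \emph{gap} is a pair $(\theta,E)$ with $E$ outside the spectrum of $H$.
Its Fermi projection belongs to this algebra, and has an expansion
\[
P=1_{(-\infty,E)}(H)=\sum_{n\in\Z^2}c_n\,W(n),\qquad c_{\rho n}=c_n,\qquad c_0=\nu,
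\]
with coefficients independent of $o$. We use two standard facts.
\begin{itemize}
\item The gaps form an open subset of $\R^2$. On each connected component, called a lobe, one has
$\nu=\kappa+C\theta$ with fixed integers $\kappa$ and $C$~\cite{Elliott,Streda,PSB}.
\item The Combes--Thomas estimate~\cite{CT,AW}: if a self-adjoint lattice operator has an exponentially
decaying kernel, then so has its resolvent, uniformly at a given positive distance from the spectrum.
\end{itemize}
Thus $c_n$ decays exponentially, locally uniformly on a lobe. Since $H$ is bounded and strongly
continuous in $\theta$, each $c_n$ is continuous on a lobe.
If $C=0$ then $P$ is $0$ or $1$. If $C\neq0$ then $0<\nu<1$, because $\nu$ stays in $[0,1]$ when
$\theta$ is varied. In that case $C\theta\notin\Z$ and $\kappa=-\fl{C\theta}$.

Note also that in any representation of~\eqref{weyl} of finite dimension $d$,
\begin{equation}
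\operatorname{rank} P=d\,\nu .
\label{rank}
\end{equation}
Indeed, replace $W(n)$ by $\xi_1^{n_1}\xi_2^{n_2}W(n)$ with $|\xi_1|=|\xi_2|=1$. The trace of $P$ is
a continuous integer-valued function of $(\xi_1,\xi_2)$, and its average is $d\,c_0$.

\begin{defi}
The rotation characters of a gap are, for $o\in\{\beta,\alpha\}$,
\[
T_o=\sum_{x\in\Lambda_o}\langle\delta_x,RP\,\delta_x\rangle,\qquad
u_o=\sum_{x\in\Lambda_o}\langle\delta_x,R^2P\,\delta_x\rangle,
\]
together with the corresponding quantity for the half turn about an edge centre,
$u_\gamma=\sum_{n\equiv(1,0)\bmod 2}c_n$.
\end{defi}

Functionals of this type are the twisted traces on the rotation algebra studied by
Walters~\cite{Walters}. In the physics literature they appear as crystalline markers~\cite{Velury}.

\begin{prop}
The rotation characters are continuous on each lobe, and
\begin{equation}
T_\beta\pm T_\alpha=\sum_n(\pm1)^{n_1+n_2}e^{i\pi\theta|n|^2/2}c_n,\qquad
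u_\beta=\sum_{n\equiv(0,0)}c_n,\qquad u_\alpha=\sum_{n\equiv(1,1)}c_n,
\label{series}
\end{equation}
with congruences modulo~$2$.
The substitution $\theta\to\theta+1$ preserves $C$ and $T_\beta$, and multiplies $T_\alpha$ by $i$.
The substitution $E\to-E$ acts by
\begin{equation}
(C,\kappa,T_\beta,u_\beta,T_\alpha,u_\alpha)\longrightarrow
(-C,\,1-\kappa,\,1-T_\beta,\,1-u_\beta,\,T_\alpha,\,-u_\alpha).
\label{ph}
\end{equation}
\label{propsym}
\end{prop}

\noindent{\bf Proof.}
The element $\langle\delta_x,RW(n)\delta_x\rangle$ vanishes unless $n=\rho^{-1}x-x$, and then
$n\wedge x=|x|^2=|n|^2/2$. The map $x\mapsto\rho^{-1}x-x$ sends $\Lambda_\beta$ (resp.\ $\Lambda_\alpha$)
bijectively onto the set of $n$ with $n_1+n_2$ even (resp.\ odd).
For $R^2$ the condition is $n=-2x$, and $n\wedge x=0$. This gives~\eqref{series}, and with it absolute
convergence and continuity.

The operators $(-1)^{n_1n_2}W(n)$ satisfy~\eqref{weyl} with $\theta+1$ in place of $\theta$, and give the
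same $H$. So $\theta\to\theta+1$ multiplies $c_n$ by $(-1)^{n_1n_2}$, and it multiplies
$e^{i\pi\theta|n|^2/2}c_n$ by $i^{(n_1+n_2)^2}$.
Finally, the automorphism $W(n)\mapsto(-1)^{n_1+n_2}W(n)$ maps $H$ to $-H$. Hence the Fermi projection at
$-E$ is $1-\sum_n(-1)^{n_1+n_2}c_nW(n)$, which yields~\eqref{ph}. \mybox

\section{The Harper matrix and the discrete Fourier transform}

Let $\theta=p/q$ in lowest terms, with $q\geq3$, and put $\omega=e^{2\pi i\theta}$.
On $\C^q$, with basis $e_j$ ($j\in\Z/q\Z$), consider
\[
Ue_j=\omega^je_j,\qquad Ve_j=e_{j+1},\qquad Fe_j=\frac1{\sqrt q}\sum_k\omega^{-jk}e_k .
\]
Then $FU=VF$, $FV=U^{-1}F$, and $F^2e_j=e_{-j}$ is the parity operator.
For signs $\xi_1,\xi_2$, a representation of~\eqref{weyl} is given by
\begin{equation}
W(n)\longmapsto\xi_1^{n_1}\xi_2^{n_2}\,e^{i\pi\theta n_1n_2}\,V^{n_2}U^{n_1}.
\label{rep}
\end{equation}
It maps $H$ to $-(\xi_2A+\xi_1D)$, where $A=V+V^{-1}$ and $D=U+U^{-1}$.
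The Fourier matrix $F$ exchanges $A$ and $D$, so it commutes with the Harper matrix $A+D$, as observed
in~\cite{DS}. To find its eigenvalue on a given eigenvector of $A+D$, we use the following lemma.
The positivity on exterior powers in its proof is classical~\cite{GK,LM}.

\begin{lemm}
Let $J$ be a real symmetric tridiagonal $n\times n$ matrix with positive entries next to the diagonal,
let $Z=\diag(d_1,\ldots,d_n)$, and let $G$ be a real orthogonal matrix with
\[
GZ=JG,\qquad GJ=ZG.
\]
Label the eigenvectors of $J+Z$ so that $v_j$ belongs to the $k$th largest eigenvalue when $d_j$ is
the $k$th largest entry of $Z$. Then
\begin{equation}
Gv_j=\sgn\Big(G_{1j}\prod_{l<j}(d_j-d_l)\Big)\,v_j .
\label{signrule}
\end{equation}
\label{lemsign}
\end{lemm}

\noindent{\bf Proof.}
Both $J$ and $J+Z$ have simple spectrum, so the $d_j$ are distinct and the labelling makes sense.
As $G$ commutes with $J+Z$, we have $Gv_j=\epsilon_jv_j$ with $\epsilon_j=\pm1$.
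Fix $k$, and let $I$ be the set of indices of the $k$ largest $d_j$.

Give $\bigwedge^k\R^n$ the orthonormal basis $e_M=e_{m_1}\wedge\cdots\wedge e_{m_k}$, where
$M=\{m_1<\cdots<m_k\}$, and let $J$ and $J+Z$ act on it as derivations.
An off-diagonal term moves one index to a free neighbouring position, which causes no reordering.
So both operators have nonnegative off-diagonal entries, and both are irreducible.
By the Perron--Frobenius theorem, the top eigenvector of each has nonzero coordinates of one sign.
For $J+Z$ this eigenvector is $\Psi=\pm\bigwedge_{j\in I}v_j$, which we take positive.
The $j$th column of $G$ is an eigenvector of $J$ with eigenvalue $d_j$, so for $J$ it is
$\Phi=(\bigwedge^kG)e_I$. Now
\[
0<\langle e_I,\Psi\rangle=\big\langle\Phi,(\textstyle\bigwedge^kG)\Psi\big\rangle
=\langle\Phi,\Psi\rangle\displaystyle\prod_{j\in I}\epsilon_j .
\]
Hence $\prod_{j\in I}\epsilon_j$ is the common sign of the coordinates of $\Phi$, that is, of the
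minors $\det G_{M,I}$.

Take $M=\{1,\ldots,k\}$. The three-term recurrence defined by $J$ gives $G_{mj}=G_{1j}\,\pi_{m-1}(d_j)$,
where $\pi_{m-1}$ is a polynomial of degree $m-1$ with positive leading coefficient.
By the Vandermonde formula,
\[
\prod_{j\in I}\epsilon_j=\sgn\Big(\prod_{j\in I}G_{1j}\prod_{l,j\in I,\ l<j}(d_j-d_l)\Big).
\]
Divide this by the same identity for $k-1$. If $d_j$ is the $k$th largest entry, one finds that
$\epsilon_j$ equals $\sgn G_{1j}$, times a factor $-1$ for every $l<j$ with $d_l>d_j$.
This is~\eqref{signrule}. \mybox

Split $\C^q$ by parity, as in~\cite{CKO}. The even part has as basis the normalized vectors $e_j+e_{-j}$
($0\leq j\leq q/2$), and the odd part the normalized vectors $e_j-e_{-j}$ ($0<j<q/2$).
In both parts $A$ is tridiagonal with positive entries next to the diagonal, and $D$ is diagonal with
entries $d_j=2\cos2\pi\theta j$. Let $v_j^+$ and $v_j^-$ be the even and odd eigenvectors of $A+D$,
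labelled within each part as in Lemma~\ref{lemsign}. For integers $n\geq0$ put
\begin{equation}
B(n)=\sum_{l=0}^{n-1}\big(1+\fl{l\theta}+\fl{(l+1)\theta}\big),\qquad z(n)=(-i)^{B(n)}.
\label{defB}
\end{equation}

\begin{prop}
One has $Fv_j^+=\epsilon_jv_j^+$ and $Fv_j^-=i\,(-1)^{\fl{2j\theta}}\epsilon_jv_j^-$, where
\begin{equation}
\epsilon_j=(-1)^{\,j+\fl{j\theta}+\sum_{0<l<2j}\fl{l\theta}} .
\label{eps}
\end{equation}
For $0<j<q/2$ these two eigenvalues are $z(2j)$ and $iz(2j)$, in some order.
\label{propF}
\end{prop}

\noindent{\bf Proof.}
On the even part $F$ is real, and its first row is positive. By Lemma~\ref{lemsign}, its eigenvalue on
$v_j^+$ is the sign of
\[
\prod_{l=0}^{j-1}(d_j-d_l)=\prod_{l=0}^{j-1}\big(-4\sin\pi\theta(j+l)\,\sin\pi\theta(j-l)\big),
\]
and this is~\eqref{eps}, since $\sgn\sin\pi x=(-1)^{\fl x}$ for $x\notin\Z$.
On the odd part $G=iF$ is real, with entries $2q^{-1/2}\sin2\pi\theta jk$.
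Here the negative factor $d_j-d_0$ is absent, so $G$ has the eigenvalue
$-(-1)^{\fl{2j\theta}}\epsilon_j$ on $v_j^-$.
For the last statement write $\fl{2j\theta}=2\fl{j\theta}+e$ with $e\in\{0,1\}$.
Then $z(2j)=(-i)^e\epsilon_j$, while the eigenvalues are $\epsilon_j$ and $i(-1)^e\epsilon_j$. \mybox

For $p=1$ the eigenvalues are $(-i)^{2j}$ and $(-i)^{2j-1}$. This is the assignment on which the
discrete fractional Fourier transform of~\cite{CKO,Barker} is built.

We also need to know how the even and odd spectra are interleaved. Let $q=2h+1$ be odd.
Let $\mu_0^+>\cdots>\mu_h^+$ and $\mu_1^->\cdots>\mu_h^-$ be the even and odd eigenvalues of $A+D$, or of
$A-D$. The odd block arises from the even block by deleting the first row and column, and then lowering
the last diagonal entry by~2. If $\mu_1'>\cdots>\mu_h'$ are the eigenvalues after the first step,
interlacing gives $\mu_{k-1}^+\geq\mu_k'\geq\mu_k^+$ and $\mu_k'\geq\mu_k^-\geq\mu_{k+1}'$. Therefore
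\begin{equation}
\mu_0^+\ \geq\ \{\mu_1^+,\mu_1^-\}\ \geq\ \{\mu_2^+,\mu_2^-\}\ \geq\ \cdots\ \geq\ \{\mu_h^+,\mu_h^-\},
\label{pairs}
\end{equation}
where the order inside each pair is left open. Together with continuity in $\theta$, this determines the
half turns. Let $[n]_2\in\{0,1\}$ denote the residue of $n$ modulo~2.

\begin{prop}
For every gap, at any real flux,
\begin{equation}
u_\beta=\tfrac12-\tfrac12(-1)^\kappa[C+1]_2,\qquad u_\alpha=\tfrac12(-1)^\kappa[C]_2,\qquad
u_\gamma=\tfrac12[C]_2 .
\label{u}
\end{equation}
\label{propu}
\end{prop}

\noindent{\bf Proof.}
First let $\theta=p/q$ with $q$ odd. Only the index $j$ with $2j+n_2\equiv0\pmod q$ contributes to the
trace of $F^2V^{n_2}U^{n_1}$, and one finds
$\tr(F^2e^{i\pi\theta n_1n_2}V^{n_2}U^{n_1})=(-1)^{pn_1n_2}$. So in the representation~\eqref{rep},
\begin{equation}
\tr(F^2P)=u_\beta+(\xi_1+\xi_2)\,u_\gamma+(-1)^p\xi_1\xi_2\,u_\alpha .
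\label{trF2}
\end{equation}
By~\eqref{rank}, $P$ projects on the top $r=\kappa q+Cp$ eigenvectors of $\xi_2A+\xi_1D$.
By~\eqref{pairs}, the left hand side of~\eqref{trF2} is $1$ if $r$ is odd and $\xi_2=1$, and it is $0$ if
$r$ is even and $\xi_2=-1$. Taking $\xi_1=-\xi_2$ and then $\xi_1=\xi_2$ gives
\[
u_\beta-(-1)^pu_\alpha=[\kappa+Cp]_2,\qquad
u_\beta+(-1)^pu_\alpha-2(-1)^{\kappa+Cp}u_\gamma=[\kappa+Cp]_2 .
\]
The reduced fractions with $q$ odd and $p$ of a prescribed parity are dense in $\R$.
By continuity, these equations hold on the whole lobe, both with $p=0$ and with $p=1$.
Their solution is~\eqref{u}. \mybox

\section{The fourfold rotation characters and their properties}

Our main result gives the two remaining characters. Put
\[
\lambda=\frac{1+i}2,\qquad \eta_n=\fl{(n+1)\theta}-\fl{n\theta}.
\]

\begin{theo}
Let $\theta\in\R$, and define $b_0=a_0=0$ and
\begin{equation}
b_{n+1}=\lambda+(-i)^{1+\eta_n}a_n,\qquad a_{n+1}=i^{\eta_n}(\lambda-ib_n).
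\label{rec}
\end{equation}
Every gap at flux $\theta$ with Chern number $C>0$ has $T_\beta=b_C$ and $T_\alpha=a_C$.
Explicitly, with $\Delta_s=\sum_{l=1}^s(-1)^{l-1}\eta_{C-l}$,
\begin{equation}
T_\beta=\lambda\sum_{j=0}^{C-1}(-i)^{\,j+\Delta_{2\lceil j/2\rceil}},\qquad
T_\alpha=\lambda\sum_{j=0}^{C-1}(-i)^{\,j-\Delta_{2\fl{j/2}+1}} .
\label{closed}
\end{equation}
\label{main}
\end{theo}

The proof is given in section~6. Gaps with $C<0$ are covered by~\eqref{ph}, and for $C=0$ one has
$T_\beta=\kappa$ and $T_\alpha=0$.
The characters are continuous and take values in a discrete set, so they are constant on each lobe.
For fixed $C\neq0$ they can change only at fractions with denominator at most $|C|$; for the shift this
was observed in~\cite{ZMNB1}.
For $0<\theta<1/C$ all the $\eta_n$ involved vanish, and
$T_\beta=T_\alpha=\lambda\sum_{j<C}(-i)^j$, one term for each Landau level.

Let us now derive~\eqref{conj}. Define
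\begin{equation}
\cS_o=2\re T_o-u_o\pmod 4 .
\label{defS}
\end{equation}
It is shown in section~5 that this is the discrete shift about $o$.
To compute it, let $\cal A$ be the additive group of triples $X=(C,x+iy,u)$ with $C\in\Z$ and
$x,y,u\in\R$ such that
\begin{equation}
x\equiv y\equiv u\equiv \frac C2\pmod 1,\qquad 2x+2y\equiv C+2u\pmod 4 .
\label{group}
\end{equation}
Put $s(X)=2x-u$ modulo~4, and $\tau(C,T,u)=(C,-iT,-u)$.
Since $4(u-x)\equiv0\pmod4$, conditions~\eqref{group} imply $2y-2x\equiv C-2u$ and
$2y+u\equiv 2x-u+C$. So $\tau$ is an automorphism of $\cal A$, and
\begin{equation}
s(\tau X)\equiv s(X)+C\pmod 4 .
\label{stau}
\end{equation}

\begin{prop}
For every gap, $(C,T_o,u_o)\in{\cal A}$. If $C>0$ then, modulo~$4$,
\begin{align}
\cS_\beta&\equiv\frac{C^2}2-(C+1)\fl{C\theta}+2\sum_{\substack{1\leq n\leq C\\ n\ {\rm odd}}}\fl{n\theta},
\label{Sbeta}\\
\cS_\alpha&\equiv\frac{C^2}2+C\fl{C\theta}+2\sum_{\substack{1\leq n\leq C\\ n\ {\rm odd}}}\fl{n\theta}.
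\label{Salpha}
\end{align}
In particular, $\cS_\beta$ is given by~\eqref{conj} when $0<\theta<1$.
\label{propS}
\end{prop}

\noindent{\bf Proof.}
The triple $Y=(1,\lambda,\frac12)$ lies in $\cal A$, and $s(Y)=\frac12$.
Define elements of $\cal A$ by $X_\beta(0)=X_\alpha(0)=0$ and
\[
X_\beta(n+1)=Y+\tau^{1+\eta_n}X_\alpha(n),\qquad
X_\alpha(n+1)=\tau^{-\eta_n}\big(Y+\tau X_\beta(n)\big).
\]
Their first components equal $n$, and their second components are $b_n$ and $a_n$.
By induction, the third components are $\frac12-\frac12(-1)^{\fl{n\theta}}[n+1]_2$ and
$\frac12(-1)^{\fl{n\theta}}[n]_2$. By Theorem~\ref{main} and Proposition~\ref{propu}, we have
$(C,T_o,u_o)=X_o(C)$ for $C>0$.
The substitution~\eqref{ph} replaces $X_\beta$ by $(0,1,1)-X_\beta$ and $X_\alpha$ by $-\tau^2X_\alpha$.
As $(0,1,1)\in{\cal A}$, the first statement follows for all $C$.

Write $s_o(n)=s(X_o(n))$. From~\eqref{stau},
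\[
s_\beta(n+1)\equiv s_\alpha(n)+n+\tfrac12+n\,\eta_n,\qquad
s_\alpha(n+1)\equiv s_\beta(n)+n+\tfrac12-(n+1)\,\eta_n .
\]
The right hand sides of~\eqref{Sbeta} and~\eqref{Salpha} vanish for $C=0$. They obey the same recurrences,
because their last term increases by $2(n+1)\fl{(n+1)\theta}$ modulo~4 when $C$ goes from $n$ to $n+1$.
This proves both formulas.

Finally, for odd $q$ the number of odd multiples of $q$ in $[1,C]$ is $\fl{(C+q)/2q}$.
So the sum in~\eqref{conj} counts the pairs of integers $(l,n)$ with $n$ odd, $1\leq n\leq C$ and
$0<l<n\theta$. For irrational $\theta$ this is the sum in~\eqref{Sbeta}.
On a lobe $\cS_\beta$ is constant, and the right hand side of~\eqref{conj} is left continuous since
$C\theta\notin\Z$. Hence~\eqref{conj} holds for rational $\theta$ as well. \mybox

As an example, take $C=4$. Just below $\theta=\frac13$ one finds $T_\beta=i$, and just above it
$T_\beta=1$; in both cases $u_\beta=1$. Thus $\cS_\beta\equiv3$ and $\cS_\beta\equiv1$, the values
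computed in~\cite{ZMNB1}.
Note also that $\cS_\beta-\cS_\alpha\equiv(2C+1)\kappa$ for all gaps.
In~\cite{ZMNB2} the polarizations are related to the shifts by
$\cS_\beta=\cS_\alpha+2\overline{\cal P}_\alpha-\kappa$ and
$\overline{\cal P}_\beta=\overline{\cal P}_\alpha+\kappa$. Taking these relations as their definition, one
gets $\overline{\cal P}_\alpha\equiv(C+1)\kappa$ and $\overline{\cal P}_\beta\equiv C\kappa$ modulo~2.

\section{Angular momentum, disclination charge and partial rotations}

We begin with a torus of even side $N$ carrying $m$ flux quanta, so $\theta=m/N^2$.
The magnetic translations $W'(n)\delta_x=e^{-i\pi\theta\,n\wedge x}\delta_{x+n}$ commute with all $W(n')$,
and $k\mapsto(-1)^{mk_1k_2}W'(Nk)$ is a representation of $\Z^2$.
The states on the torus are the functions on $\Lambda_o$ invariant under this representation.
They form a space of dimension $N^2$ on which $W(n)$ and $R$ act.
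For $o=\beta$ the holonomies along the two axes through the origin are trivial, and $R$ carries no phase
at the origin. This is the normalization of~\cite{ZMNB1}.
The ground state is the Slater determinant of the range of $P$, so its angular momentum $l(m)$ is given by
$(-i)^{l(m)}=\det(R|_{\operatorname{ran}P})$.

\begin{prop}
Whenever $(m/N^2,E)$ lies in a given lobe,
\[
l(m)\equiv\cS_o\,m+\frac{Cm^2}2+K\pmod 4,\qquad K=\tfrac32\kappa N^2-2u_o-2\re T_o+2\im T_o .
\]
\end{prop}

\noindent{\bf Proof.}
On the torus,
\[
\tr\big(R^sW(n)\big)=\sum_{x\in\Lambda_o/N\Z^2}\ \sum_{k\in\Z^2}(-1)^{mk_1k_2}
\langle\delta_x,R^sW(n)W'(Nk)\,\delta_x\rangle .
\]
The matrix element vanishes unless $n+Nk=\rho^{-s}x-x$. In that case it is $e^{i\pi\theta\phi}$, with
$\phi=(n-Nk)\wedge x+n\wedge Nk$.
For $s=1$ we have $x=\frac12(\rho-1)(n+Nk)$ and $\phi=\frac12(|n|^2-N^2|k|^2)$.
The term is then $e^{i\pi\theta|n|^2/2}(-i)^{m(k_1+k_2)^2}$, and the classes of $x$ correspond to the two
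parities of $k_1+k_2$.
For $s=2$ we have $\phi=0$, and the classes of $x$ correspond to $k$ modulo~2.
As $N$ is even, the condition $x\in\Lambda_o$ selects the same $n$ as in Proposition~\ref{propsym}.
So the traces $t_s=\tr(R^sP)$ are
\[
t_0=\kappa N^2+Cm,\qquad t_1=\overline{t_3}=\big(1+(-i)^m\big)T_o,\qquad t_2=\big(3+(-1)^m\big)u_o ,
\]
the first one by~\eqref{rank}. The eigenvalue $(-i)^j$ has multiplicity $\frac14\sum_si^{js}t_s$, whence
\[
l(m)\equiv\tfrac12(3t_0-t_2)-\re\big((1+i)t_1\big)\pmod 4 .
\]
Regard the right hand side as a function of $m\in\Z$, with the data of the lobe fixed.
Its value at $0$ is $K$. With $X=(C,T_o,u_o)$, its increment from $m$ to $m+1$ is
\[
\tfrac32C+(-1)^mu_o+2\re\big((-i)^{m-1}T_o\big)\equiv\tfrac32C+s(\tau^{m-1}X)\equiv\cS_o+Cm+\tfrac12C,
\]
by~\eqref{stau}. The statement follows by summation. \mybox

Next we consider disclinations. Lift the graph $\Z^2\setminus\{0\}$, with its hopping amplitudes, to the
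universal cover of the punctured plane. The amplitudes are invariant under the lifted quarter turn
$\tilde\rho$, so they descend to the quotient $Y_k$ by $\tilde\rho^{\,k}$.
Adding an apex, joined to its $k$ neighbours with amplitude $-1$, gives a cone $X_k$ of $k$ quadrants
with the same flux through every plaquette.
Thus $X_4$ is the plane and $X_3$ is the $\pi/2$ disclination.

In~\cite{ZMNB1}, the charge in a large union of plaquettes is computed by weighting each boundary site
with its interior angle divided by $2\pi$, and $\nu$ times the number of plaquettes is subtracted.
The apex of $X_3$ has weight~1 but lies on three plaquettes only, so the total weight exceeds the number of
plaquettes by $\frac14$. With $P_{X_3}$ the Fermi projection on $X_3$, the disclination charge is therefore
\[
\bar Q=\frac\nu4+\sum_{x\in X_3}\big(P_{X_3}(x,x)-\nu\big).
\]

\begin{prop}
For every gap this series converges absolutely, and $\bar Q\equiv\cS_\beta/4\pmod 1$.
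\end{prop}

\noindent{\bf Proof.}
Let $H_t$ be the operator on $Y_1$ with extra phases $e^{\pm2\pi it}$ on the edges that cross a seam,
running from the apex along the positive $x_1$-axis.
Each of the operators on $X_k$ and $Y_k$, and each $H_t$, is gauge equivalent to $H$ on a ball about $x$ of
radius proportional to $|x|$. So its essential spectrum is contained in the spectrum of $H$.
If $E$ is not an eigenvalue, the resolvent identity and the Combes--Thomas estimate show that the diagonal
of its Fermi projection tends to $\nu$ exponentially fast.
Denote by $Q(X_k)$, $Q(Y_k)$ and $Q(t)$ the sum of the deviations from $\nu$.
Moving $E$ past an eigenvalue changes such a sum by an integer, so modulo~1 we may choose $E$ freely in the
gap. All congruences in this proof are modulo~1.

A perturbation of finite rank changes the Fermi projection by a trace class operator, and the trace of such
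a difference of projections is an integer~\cite{ASS}. Decoupling the apex and giving it an energy above $E$
thus shows that $Q(X_3)\equiv Q(Y_3)-\nu$. Decomposing $\ell^2(Y_3)$ under $\tilde\rho$, we get
\begin{equation}
\bar Q\equiv-\tfrac34\nu+Q(-\tfrac13)+Q(0)+Q(\tfrac13).
\label{Q3}
\end{equation}
In the same way, the restriction of $H$ to the $R$-invariant part of $\ell^2(\Z^2)$ is $H_0$ with an apex
attached. Let $\chi_a$ be the indicator function of $\max(|x_1|,|x_2|)\leq a$, and let $n_a$ be the number
of sites of $Y_1$ in this region. In the plane,
\[
\tr\big(\chi_aP\,\tfrac14(1+R+R^2+R^3)\big)=\tfrac14\big((4n_a+1)\nu+2\re T_\beta+u_\beta\big)+o(1).
\]
Subtracting $n_a\nu$ gives
\begin{equation}
Q(0)\equiv\tfrac14\big(\nu+2\re T_\beta+u_\beta\big).
\label{Q0}
\end{equation}

It remains to show that $Q(t)\equiv Q(0)+ct$ for a constant $c$. This is a form of Laughlin's
argument~\cite{Laughlin,ASS}. For $t$ near a given value, choose $E$ outside the spectrum of $H_t$.
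Let $P_t$ be the Fermi projection, and put $\Gamma_t=[\dot P_t,P_t]$. Then $\dot P_t=[\Gamma_t,P_t]$, so
\begin{equation}
\frac{d}{dt}\tr(\chi_aP_t)=\sum_{x,y}\Gamma_t(x,y)\,P_t(y,x)\,\big(\chi_a(x)-\chi_a(y)\big).
\label{flow}
\end{equation}
Since $\dot H_t$ is supported on the seam, $\Gamma_t(x,y)$ decays exponentially in the distances of $x$ and
$y$ to the seam. The remaining factor decays exponentially in their distances to each other and to the
boundary of the region. So the sum is exponentially concentrated at the single point where the seam crosses
this boundary.
On a ball about that point of radius proportional to $a$, the family $H_t$ is a copy of the planar family
$e^{2\pi itf}He^{-2\pi itf}$, where $f$ is the indicator function of a half plane bounded by the seam.
Up to an error exponentially small in $a$, the sum~\eqref{flow} therefore equals the same sum for this planar
family, with $\chi_a$ replaced by the indicator function of $x_1\leq a$.
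The planar sum is independent of $t$, since $f$ commutes with that indicator function. It is independent of
$a$, by magnetic translation along the seam. Call it $c$.
Letting $a\to\infty$ shows that $Q(t)-ct$ is locally constant, and hence constant, modulo~1.

Now~\eqref{Q3} and~\eqref{Q0} give $\bar Q\equiv\frac34(2\re T_\beta+u_\beta)$.
This differs from $\cS_\beta/4$ by $\re T_\beta+u_\beta$, an integer by~\eqref{group}. \mybox

Finally we turn to partial rotations~\cite{SSR,ZMKB}. Let $P_a=\chi_aP\chi_a$, acting on the sites of
$\Lambda_o$ in the square $\max(|x_1|,|x_2|)\leq a$. It commutes with $R$.
Apply the one-particle unitary $R^{-1}$, or $e^{i\pi/4}R^{-1}$, inside this square only.
By the usual formula for free fermions, the ground state expectation values are
\[
Z_a^+=\det\big(1+(R^{-1}-1)P_a\big),\qquad Z_a^-=\det\big(1+(e^{i\pi/4}R^{-1}-1)P_a\big).
\]
The invariants $\Theta^+_o$ and $\Theta^-_o$ are the limits of $\frac2\pi\arg Z_a^\pm$ as $a\to\infty$,
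modulo~2 and modulo~4 respectively. Values of $a$ with $Z_a^+=0$ are omitted in the first case.

\begin{prop}
For every gap these limits exist, and
\[
\Theta_o^+\equiv-\im T_o\pmod 2,\qquad \Theta_o^-\equiv\re T_o-\im T_o-\tfrac12u_o\pmod 4 .
\]
\end{prop}

\noindent{\bf Proof.}
The trace over the subspace $R=(-i)^j$ is $\tr_j(\,\cdot\,)=\frac14\sum_si^{js}\tr(R^s\,\cdot\,)$.
For $|\varphi|<\pi$ and $0\leq x\leq1$ write
\[
\arg\big(1+(e^{i\varphi}-1)x\big)=\varphi x+(x-x^2)\,w_\varphi(x).
\]
The function $w_\varphi$ is analytic near $[0,1]$, and $w_{-\varphi}=-w_\varphi$.
With $\varphi_j=(2j+1)\pi/4$,
\begin{equation}
\arg Z_a^-\equiv\sum_{j=-2}^{1}\varphi_j\tr_jP_a+\sum_{j=-2}^1\tr_j\big((P_a-P_a^2)\,w_{\varphi_j}(P_a)\big)
\pmod{2\pi}.
\label{argZ}
\end{equation}
The kernel of $P_a-P_a^2=\chi_aP(1-\chi_a)P\chi_a$ decays exponentially away from the diagonal and away from
the boundary of the square. The kernel of $w_\varphi(P_a)$ decays exponentially away from the diagonal,
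uniformly in $a$, by the Combes--Thomas estimate.
A site near the boundary is moved by $\rho^s$ ($s=1,2,3$) over a distance of order $a$.
So in the second sum of~\eqref{argZ} the terms with $s\neq0$ tend to zero. The terms with $s=0$ cancel, in
both sums, because the $\varphi_j$ come in opposite pairs.
Since $\tr(R^sP_a)$ tends to $T_o$, $u_o$, $\overline{T_o}$ for $s=1,2,3$, we obtain
\[
\Theta_o^-\equiv\frac14\sum_{j=-2}^1\big(j+\tfrac12\big)\big(2\re(i^jT_o)+(-1)^ju_o\big)
=\re T_o-\im T_o-\tfrac12u_o .
\]
In $Z_a^+$ the subspaces with $j$ even contribute real factors. The other two have $\varphi=\pm\pi/2$, and the
same argument gives $\Theta_o^+\equiv\lim(\tr_1P_a-\tr_{-1}P_a)=-\im T_o$ modulo~2. \mybox

With~\eqref{u} and~\eqref{closed}, this is a formula for $\Theta_o^\pm$ in every gap.
For one, two and three filled Landau levels it gives $\Theta_\beta^-\equiv\frac{15}4,\,1,\,\frac34$, in
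agreement with the numerical values in~\cite{ZMKB}.

\section{Computation of the fourfold rotation characters}

In this section Theorem~\ref{main} is proved, using only sections~2 and~3.
Proposition~\ref{propF} expresses the characters as sums whose length is of order $q$, and these must be
reduced to sums of length $C$. It is enough to do so for a dense set of fluxes, and we take
\begin{equation}
\theta=p/q\ \text{ in lowest terms},\qquad 0<p<q,\qquad p\equiv0\pmod 4,\qquad q=2h+1 .
\label{good}
\end{equation}
Then $\zeta=e^{i\pi\theta/2}$ is a primitive $q$th root of unity, and $\omega=\zeta^4$.
The Gauss sum $g=\tr F=q^{-1/2}\sum_j\zeta^{-j^2}$ has modulus~1. Completing the square gives
\[
\tr\big(Fe^{i\pi\theta n_1n_2}V^{n_2}U^{n_1}\big)
=\frac1{\sqrt q}\sum_j\zeta^{\,|n|^2-(2j-n_1+n_2)^2}=g\,e^{i\pi\theta|n|^2/2}.
\]
Apply this to~\eqref{series}, using~\eqref{rep} with $\xi_1=\xi_2=1$ and with $\xi_1=\xi_2=-1$.
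For a gap with $r=q\nu$ we find
\begin{equation}
g\,(T_\beta+T_\alpha)=\tr(F\Pi),\qquad g\,(T_\beta-T_\alpha)=\tr(F\Pi'),
\label{TF}
\end{equation}
where $\Pi$ and $\Pi'$ project on the top $r$ and on the bottom $r$ eigenvectors of $A+D$.

Let us list the eigenvalues of $F$ in the order~\eqref{pairs}.
For $0<l<q$ we have $\fl{l\theta}+\fl{(q-l)\theta}=p-1$. So for $1\leq l\leq q-2$ the terms with indices $l$
and $q-1-l$ in~\eqref{defB} add up to $2p$. Hence $B(q-n)-B(n)=(q-2n)p$, and
\[
z(q-n)=z(n)\qquad(0<n<q).
\]
Put $\bar p=p/2$. For $k\in\Z$ define $z_k=z(n)$, where $0\leq n<q$ and $n\bar p\equiv k\pmod q$.
Then $z_{-k}=z_k=z_{k+q}$, $z_0=1$ and $z_{\bar p}=-i$.
The $k$th pair in~\eqref{pairs} belongs to the vectors $v_j^\pm$ with $d_j=2\cos(2\pi k/q)$, that is, with
$2j\bar p\equiv\pm k\pmod q$. By Proposition~\ref{propF}, its Fourier eigenvalues are $z_k$ and $iz_k$.
The top eigenvector has Fourier eigenvalue~1.

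Accordingly, define a sequence of period $2q$ by
\[
f_{2k}=z_k\quad(0\leq k<q),\qquad f_{2k-1}=iz_k\quad(0<k<q),\qquad f_{2q-1}=1,
\]
and for $0\leq r\leq q$ put
\[
\sigma(r)=\sum_{l=0}^{r-1}f_l,\qquad \sigma'(r)=\sum_{l=0}^{r-1}f_{q+l}.
\]
The sum $\sigma$ runs through the pairs from the top. Since $z_{h+k}=z_{h+1-k}$, the sum $\sigma'$ runs
through them from the bottom. As $p$ is even, it follows that
\begin{equation}
\sigma(q)=\sigma'(q)=g,\qquad \sigma'(p)=g-\sigma(q-p).
\label{total}
\end{equation}

\begin{lemm}
For a gap at the flux~\eqref{good} with $0<C<q$, one has $\tr(F\Pi)=\sigma(r)$ and $\tr(F\Pi')=\sigma'(r)$.
\label{lemsplit}
\end{lemm}

\noindent{\bf Proof.}
Note that $r=\kappa q+Cp$ has the parity of $\kappa$.
The first equation is clear if $r$ is odd and the second if $r$ is even, for then no pair is split.
In the two other cases the last term of the sum is $iz_k$, with $k=r/2$ for $\sigma$ and $k=(q+r)/2$ for
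$\sigma'$. Both times $k\equiv C\bar p\pmod q$, so this term is $iz(C)$.
As $B(C)\equiv C+\fl{C\theta}\pmod 2$, its square is $-(-1)^{C+\kappa}$.
The two members of a pair have opposite parity. So it suffices to show that the member included in the
projection has parity $-(-1)^{C+\kappa}$.

If $\kappa$ is even, \eqref{trF2} and~\eqref{u} give
$\tr(F^2\Pi)=u_\beta+u_\alpha+2u_\gamma=1-(-1)^C$. The top vector contributes~1 and the complete pairs
contribute~0, so the parity is $-(-1)^C$.
If $\kappa$ is odd, the parity is $\tr(F^2\Pi')=u_\beta+u_\alpha-2u_\gamma=(-1)^C$. \mybox

Raising $C$ by one changes $r$ by $p$ modulo $q$. The next lemma describes the effect on the two sums.
It is purely arithmetic, and no gap needs to be open.

\begin{lemm}
Let $0\leq r<q$. Then
\begin{align}
\sigma(r+p)&=(1+i)g-i\sigma(r), & \sigma'(r+p)&=i\sigma'(r), &&\text{if } r+p<q;\label{up}\\
\sigma(r+p-q)&=ig+\sigma'(r), & \sigma'(r+p-q)&=g-\sigma(r), &&\text{if } r+p>q.\label{down}
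\end{align}
\label{lemladder}
\end{lemm}

\noindent{\bf Proof.}
If $k\equiv n\bar p\pmod q$, then $n\theta$ and $2k/q$ differ by an even integer.
So~\eqref{defB} gives
\[
z_{k+\bar p}=(-i)^{1+\fl{2k/q}+\fl{(2k+p)/q}}\,z_k\qquad\text{if } k+\bar p\not\equiv0\pmod q .
\]
We claim that
\[
f_{l+p}=(-i)^{1+\fl{l/q}+\fl{(l+p)/q}}\,f_l\qquad\text{if } l+p\not\equiv0,-1\pmod{2q}.
\]
For even $l$ this is the previous equation. For $l=2k-1$ with $q\nmid k$ it follows as well, since neither
floor changes when $2k$ is replaced by $2k-1$. For $l\equiv-1$ it reads $f_{p-1}=1$, which holds since
$z_{\bar p}=-i$. Written out, the claim says that
\begin{equation}
\frac{f_{l+p}}{f_l}=
\begin{cases}
-i, & 0\leq l<q-p;\\
-1, & q-p\leq l<q;\\
\phantom{-}i, & q\leq l\leq 2q-p-2;\\
\phantom{-}1, & 2q-p<l<2q.
\end{cases}
\label{four}
\end{equation}
Summing the second line gives $\sigma'(p)=\sigma(q-p)-g$. By~\eqref{total}, this forces $\sigma'(p)=0$ and
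$\sigma(q-p)=g$. Summing the first line gives $g-\sigma(p)=-i\sigma(q-p)$, so $\sigma(p)=(1+i)g$.

If $r+p<q$, the first and third lines of~\eqref{four} give
\[
\sigma(r+p)-\sigma(p)=-i\sigma(r),\qquad \sigma'(r+p)-\sigma'(p)=i\sigma'(r),
\]
which is~\eqref{up}. If $r+p>q$, sum the fourth line over $q+r\leq l<2q$ and the second over $q-p\leq l<r$.
This gives
\[
\sigma(p)-\sigma(r+p-q)=g-\sigma'(r),\qquad \sigma'(r+p-q)=\sigma(q-p)-\sigma(r),
\]
which is~\eqref{down}. \mybox

\noindent{\bf Proof of Theorem~\ref{main}.}
Formulas~\eqref{closed} follow by iterating~\eqref{rec}.
Suppose first that $\theta$ is as in~\eqref{good}, with $q>C$.
For $0\leq n\leq C$ let $r_n=np-q\fl{n\theta}$. Then $r_0=0$, $0<r_n<q$ for $n\geq1$, and $r_C=q\nu$.
Moreover $r_{n+1}=r_n+p-\eta_nq$, with $\eta_n\in\{0,1\}$. Put
\[
\tilde b_n=\frac{\sigma(r_n)+\sigma'(r_n)}{2g},\qquad \tilde a_n=\frac{\sigma(r_n)-\sigma'(r_n)}{2g}.
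\]
Both vanish for $n=0$. By Lemma~\ref{lemladder},
\[
(\tilde b_{n+1},\tilde a_{n+1})=
\begin{cases}
(\lambda-i\tilde a_n,\ \lambda-i\tilde b_n), & \text{if } \eta_n=0;\\
(\lambda-\tilde a_n,\ i\lambda+\tilde b_n), & \text{if } \eta_n=1.
\end{cases}
\]
This is the recurrence~\eqref{rec}. By~\eqref{TF} and Lemma~\ref{lemsplit}, $T_\beta=\tilde b_C=b_C$ and
$T_\alpha=\tilde a_C=a_C$.

Now let $\theta$ be arbitrary. Under $\theta\to\theta+1$ every $\eta_n$ increases by one, so $\Delta_s$
increases by $[s]_2$. The right hand sides of~\eqref{closed} thus transform as in
Proposition~\ref{propsym}, and we may assume $0\leq\theta<1$.
Approximate $\theta$ from above by fractions~\eqref{good} with $q$ prime and $q\to\infty$.
Eventually $(p/q,E)$ lies in the same lobe as $(\theta,E)$, and $\fl{np/q}=\fl{n\theta}$ for
$0\leq n\leq C$. The theorem follows from the continuity of $T_\beta$ and $T_\alpha$. \mybox

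\section{Summary}

The gaps of the Hofstadter butterfly carry invariants that come from the rotations of the square lattice.
Away from the Landau level limit, their values had been obtained numerically~\cite{ZMNB1,ZMNB2,ZMKB}.
We have computed the rotation characters of the Fermi projection for every real flux and every open gap.
The half turns depend only on the parities of $C$ and $\kappa$, by~\eqref{u}.
The quarter turns depend on the whole sequence $\fl{\theta},\ldots,\fl{C\theta}$, by~\eqref{closed}.

The angular momentum on a torus and the charge of a vertex centred disclination were both shown to measure
the combination $2\re T-u$ of these characters. This proves that they agree, and that they are given
by the empirical formula~\eqref{conj}. The same characters give the plaquette centred shift and the
partial rotation invariants $\Theta^\pm$. For these we have derived formulas directly, without rewriting them
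in the fitted forms of~\cite{ZMNB2,ZMKB}.

The order of the Fourier eigenvalues comes from Lemma~\ref{lemsign}, which applies to any tridiagonal and
diagonal matrix of the stated type that are exchanged by an orthogonal matrix. The argument does not carry
over as it stands to the triangular and honeycomb lattices, and we leave those cases open.

\begin{thebibliography}{99}
\bibitem{Hofstadter} D.R.~Hofstadter, Phys.\ Rev.\ B {\bf 14} (1976) 2239.
\bibitem{TKNN} D.J.~Thouless, M.~Kohmoto, M.P.~Nightingale and M.~den Nijs,
Phys.\ Rev.\ Lett.\ {\bf 49} (1982) 405.
\bibitem{Streda} P.~St\v{r}eda, J.\ Phys.\ C {\bf 15} (1982) L717.
\bibitem{ZMNB1} Y.~Zhang, N.~Manjunath, G.~Nambiar and M.~Barkeshli,
Fractional disclination charge and discrete shift in the Hofstadter butterfly, arXiv:2204.05320.
\bibitem{ZMNB2} Y.~Zhang, N.~Manjunath, G.~Nambiar and M.~Barkeshli,
Quantized charge polarization as a many-body invariant in (2+1)D crystalline topological states and
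Hofstadter butterflies, arXiv:2211.09127.
\bibitem{ZMKB} Y.~Zhang, N.~Manjunath, R.~Kobayashi and M.~Barkeshli,
Complete crystalline topological invariants from partial rotations in (2+1)D invertible fermionic states and
Hofstadter's butterfly, arXiv:2303.16919.
\bibitem{Review} N.~Manjunath and M.~Barkeshli,
Crystalline topological invariants in quantum many-body systems, arXiv:2604.10338.
\bibitem{Li} T.~Li, P.~Zhu, W.A.~Benalcazar and T.L.~Hughes,
Fractional disclination charge in two-dimensional $C_n$-symmetric topological crystalline insulators,
arXiv:1906.02752.
\bibitem{MCB} N.~Manjunath, V.~Calvera and M.~Barkeshli, Phys.\ Rev.\ B {\bf 109} (2024) 035168.
\bibitem{Velury} S.~Velury, Y.~Hwang and T.L.~Hughes,
Global and local topological crystalline markers for rotation-symmetric insulators, arXiv:2410.02985.
\bibitem{Herzog} J.~Herzog-Arbeitman, Z.-D.~Song, L.~Elcoro and B.A.~Bernevig,
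Phys.\ Rev.\ Lett.\ {\bf 130} (2023) 236601.
\bibitem{FangCano} Y.~Fang and J.~Cano, Phys.\ Rev.\ B {\bf 107} (2023) 245108.
\bibitem{Elliott} G.A.~Elliott, C.\ R.\ Math.\ Rep.\ Acad.\ Sci.\ Canada {\bf 4} (1982) 255.
\bibitem{PSB} E.~Prodan and H.~Schulz-Baldes,
{\em Bulk and Boundary Invariants for Complex Topological Insulators} (Springer, 2016).
\bibitem{CT} J.M.~Combes and L.~Thomas, Commun.\ Math.\ Phys.\ {\bf 34} (1973) 251.
\bibitem{AW} M.~Aizenman and S.~Warzel, {\em Random Operators} (American Mathematical Society, 2015).
\bibitem{Walters} S.G.~Walters, Chern characters of Fourier modules, Canad.\ J.\ Math.\ {\bf 52} (2000) 633.
\bibitem{DS} B.W.~Dickinson and K.~Steiglitz,
IEEE Trans.\ Acoust.\ Speech Signal Process.\ {\bf 30} (1982) 25.
\bibitem{GK} F.R.~Gantmacher and M.G.~Krein,
{\em Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, 2002).
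\bibitem{LM} E.H.~Lieb and D.C.~Mattis, Phys.\ Rev.\ {\bf 125} (1962) 164.
\bibitem{CKO} \c{C}.~Candan, M.A.~Kutay and H.M.~Ozaktas,
IEEE Trans.\ Signal Process.\ {\bf 48} (2000) 1329.
\bibitem{Barker} L.~Barker, \c{C}.~Candan, T.~Hakio\u{g}lu, M.A.~Kutay and H.M.~Ozaktas,
J.\ Phys.\ A {\bf 33} (2000) 2209.
\bibitem{ASS} J.E.~Avron, R.~Seiler and B.~Simon, J.\ Funct.\ Anal.\ {\bf 120} (1994) 220;
Commun.\ Math.\ Phys.\ {\bf 159} (1994) 399.
\bibitem{Laughlin} R.B.~Laughlin, Phys.\ Rev.\ B {\bf 23} (1981) 5632.
\bibitem{SSR} K.~Shiozaki, H.~Shapourian and S.~Ryu, Phys.\ Rev.\ B {\bf 95} (2017) 205139.
\end{thebibliography}

\end{document}
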